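\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\ag}{ag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\obj}{obj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Beating $1/k$ in Online $k$-Bounded Auctions\\ without Knowing the Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-bounded online auction, agents arrive one at a time and ask for bundles of at most $k$ items. With single-minded agents, this is hypergraph matching under edge arrivals. The known guarantees are of order $1/k$ or smaller in all the standard models, while the known impossibility results leave room for an extra factor of $\log k$.

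We show that almost all of this factor can be gained, with no knowledge of the distributions. We give an $\Omega(\log k/(k\log\log k))$-competitive algorithm for the secretary model, and for the prophet model with one sample per agent. It handles single-minded agents and, more generally, agents who have one value for any of up to $2^k$ bundles. When distinct values differ by a factor of at least $\log k$, the guarantee is $\Omega(\log k/k)$. This matches the upper bound of Marinkovic, Soto and Verdugo, whose hard instance is of this type. We also prove that $O(\log k/k)$ is an upper bound for single-minded agents in random order, even with known distributions. Finally, for $0/1$ weights, we obtain $\Omega(\log k/k)$ on the intersection of any $k$ matroids representable over a common field.

Our algorithms run a reversible Markov chain on solutions of a sample. Its stationary distribution is chosen by maximizing entropy, and the skew Bollob\'as inequality keeps that entropy small.
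\end{abstract}

\section{Introduction}

Selling items online becomes harder when the agents want several items at once, and the usual measure of this difficulty is the maximum bundle size $k$. In the secretary model, Korula and P\'al \cite{KP} gave an $\Omega(1/k^2)$-competitive algorithm. Kesselheim et al.\ \cite{KRTV} improved the guarantee to $1/(ek)$, and Ezra et al.\ \cite{EFGT} to $k^{-k/(k-1)}$. With known distributions, Correa et al.\ \cite{CCFPW} obtained $1/(k+1)$. Guarantees of order $1/k$ also hold for prophet inequalities on matroid intersections and matchoids \cite{KW,MNV}. Marinkovic, Soto and Verdugo \cite{MSV} placed the random-order results in a common framework, which gives $(1+o(1))/k$ in polynomial time for the IID, single-sample prophet-secretary and secretary models.

In the other direction, \cite{MSV} shows that no algorithm is better than $O(\log k/k)$-competitive, already for IID agents with $0/1$ weights. Single-minded agents took longer. After the polynomial bounds of \cite{KW,SVW}, Fotakis, Platanos and Tolias \cite{FPT} recently proved an upper bound of $O(\log k/k)$ for adversarial order, and one of $k^{-1}e^{O(\sqrt{\log k})}$ that holds for every order.

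Thus at least a logarithmic gap remains in every model. For single-minded agents with known distributions, Correa et al.\ \cite{CCFPW} asked for the right order, and Saxena et al.\ \cite{SVW} asked whether asymptotically better algorithms exist. There are good reasons to expect that $1/k$ cannot be beaten. It is the guarantee of the greedy algorithm, and it is the order of the integrality gap of the linear program used in \cite{KRTV,MSV}. It is also the order of the best offline approximation achievable in polynomial time, unless $\mathsf{NP}\subseteq\mathsf{BPP}$ \cite{LST}. We show that it can be beaten, even when nothing is known about the agents in advance.

\subsection{Our Contributions and Techniques}

We consider \emph{single-value} agents, who have the same value for every bundle on a private list \cite{BLP}. Lists may contain up to $2^k$ bundles. This covers single-minded agents, and it also covers the hard instance of \cite{MSV}.

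Our main result (Theorem~\ref{thm:main}) is an $\Omega(\log k/(k\log\log k))$-competitive algorithm for the secretary model and for the single-sample prophet model. To our knowledge, it is the first guarantee of larger order than $1/k$ in either model. The factor $\log\log k$ is lost only in a rounding step. If distinct values differ by a factor of at least $\log k$, the guarantee is $\Omega(\log k/k)$. In particular, the bound of \cite{MSV} is tight for $0/1$ weights and lists of size at most $2^k$.

In Section~\ref{sec:ub} we extend the $O(\log k/k)$ upper bound of \cite{FPT} to random order (Theorem~\ref{thm:ub}). Together, the two theorems determine the competitiveness for single-minded agents up to $O(\log\log k)$ in five of the models tabulated in \cite{MSV}, and up to a constant when the values are separated as above. For $0/1$ weights, the guarantee $\Omega(\log k/k)$ extends to intersections of $k$ matroids representable over a common field (Theorem~\ref{thm:linear}).

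The algorithm maintains a random solution of a sample of the agents. When an agent arrives, it may be swapped into the sample and into the solution, by a move that preserves their joint distribution. This works if the distribution is \emph{stable}: solutions that use an agent must not be much more likely than the same solutions with that agent deleted from the sample.

Stability can be bought with entropy. Suppose we keep each bid of a large solution with probability $\rho$, and suppose that each kept bid can be described with $O(k)$ bits. Then the kept set has $O(k\rho)$ bits of entropy per bid of the large solution. For $\rho=\Theta(\log k/k)$, this allows a distribution whose probabilities typically change by a factor of at most $\sqrt k$ when one agent is deleted, and the factor $\rho$ absorbs this loss. To get descriptions with $O(k)$ bits, we discard the sets of bids that have substitutes in an exponentially sparse sample. The skew Bollob\'as inequality shows that few sets survive. If this step discards much of the optimum, then the sparse sample has a good solution of its own, and a second algorithm wins.

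Several ingredients come from earlier work. The reversibly updated sample, and its simulation in the secretary model, are due to Singla \cite{Singla}, who used them to prove the matroid secretary conjecture; see also \cite{ABHM,Huang}. Aminian, Niazadeh and Nuti \cite{ANN} use stationary distributions for online contention resolution. Trading a large likelihood ratio for a logarithmic gain is in the spirit of the exponential mechanism \cite{MT} and of Zhang's prophet inequality for binary values \cite{Zhang}. Our pruning step combines representative families \cite{Marx} with the passage to a spread subfamily used for the sunflower lemma \cite{ALWZ}.

We do not remove the factor $\log\log k$ for arbitrary values. We also do not cover agents with several different values, or arrival orders that depend on the sample. Our algorithms are not polynomial, which is unavoidable unless $\mathsf{NP}\subseteq\mathsf{BPP}$ \cite{LST}, and we make no attempt to optimize their constants.

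\medskip\noindent{\bf Summary of new and previous bounds.} Table~\ref{tab} in Section~\ref{sec:table} compares our results with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. We write $X+a$ and $X-a$ for $X\cup\{a\}$ and $X\setminus\{a\}$. A \emph{$p$-sample} of a set contains each member independently with probability $p$. We use $H$ for Shannon entropy and $\KL$ for relative entropy.

\subsection{Single-value Agents in Independence Systems}

As in \cite{MSV}, a finite independence system $(E,\calI)$ and a set $A$ of $m$ agents are known in advance. Agent $a$ has a private value $w_a>0$ and a private list $E_a\subseteq E$. Its weight function is $w_a$ on $E_a$ and zero elsewhere. Agents with an empty list are ignored. An agent is \emph{single-minded} if $|E_a|\le1$.

A \emph{bid} is a pair $(a,f)$ with $f\in E_a$, and its weight is $w_a$. A subset of $A\times E$ is \emph{feasible} if its agents are distinct, and its elements are distinct and form an independent set. For a set $V$ of bids, $w(V)$ is its weight and $\ag(V)$ is its set of agents. We let $\OPT$ be the maximum weight of a feasible set of bids. For $Y\subseteq A$, we let $\nu(Y)$ be the maximum size of a feasible set of bids of agents in $Y$.

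In a \emph{$k$-bounded auction}, the elements are nonempty bundles of at most $k$ items, and the independent sets are the families of disjoint bundles. We write $v\in b$ if item $v$ is in the bundle of bid $b$. More generally, a system is \emph{$k$-linear} if each element is given a nonzero subspace of dimension at most $k$ in a common vector space, and a set is independent exactly when the sum of its subspaces is direct. Auctions are $k$-linear, using coordinate subspaces. So is the intersection of $k$ loopless matroids representable over a common field, using the direct sum of the $k$ representations.

A \emph{class} consists of all agents with a given value. We index classes so that their values $w_l$ increase with $l$, and we write $X_l$ for the part of a set $X$ in class $l$. The values are \emph{separated} if any two distinct values differ by a factor of at least $\log k$.

\subsection{Online Models and Competitiveness}

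Each agent reveals its value and list on arrival, and the algorithm irrevocably accepts at most one of its bids. The accepted set must be feasible. An algorithm is $\alpha$-competitive if its expected weight is at least $\alpha\,\EE[\OPT]$ on every instance.

\medskip\noindent{\bf Secretary model.} The instance is arbitrary, and the order is uniformly random.

\medskip\noindent{\bf Prophet models.} The agents draw their data independently from distributions. In the \emph{prophet} model the order is arbitrary but fixed before the draws, and it is not announced. In the \emph{prophet-secretary} model it is uniformly random. The distributions are known, except in the \emph{single-sample} versions, where the algorithm only gets one independent sample per agent. Assumptions on values and lists refer to all possible realizations.

\medskip\noindent{\bf Preview model.} We design our algorithms in an auxiliary model. The instance and the order are fixed and unknown. The algorithm chooses $\sigma<1$ and sees at the start the data of a $\sigma$-sample of the agents, who are said to be \emph{previewed}. Then all agents arrive in the fixed order. Previewed agents arrive too, but their bids cannot be accepted.

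\begin{proposition}\label{prop:preview}
An $\alpha$-competitive algorithm for the preview model gives an $\alpha$-competitive algorithm for the secretary model and for all the prophet models above.
\end{proposition}
\begin{proof}
In the secretary model we follow \cite{Singla}. Preview the first $\mathrm{Bin}(m,\sigma)$ agents, and then simulate their arrivals at uniformly random positions among the others. The previewed set is a $\sigma$-sample. Conditionally on it, the merged order is uniform, so the two are independent.

In the prophet models, select each agent with probability $\sigma$. Preview the sample of each selected agent and ignore its real data. The resulting instance has the right distribution and is independent of the selection and of the order.
\end{proof}

We will need several samples at once. To get them, we give each agent an independent random tag that records which samples contain it, and we preview the agents that are in at least one.

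\section{A New Upper Bound for Random Order}\label{sec:ub}

\begin{theorem}\label{thm:ub}
Every algorithm for $k$-bounded auctions in the prophet-secretary model has competitiveness $O(\log k/k)$. This holds even if the values are separated and each agent is single-minded, with a bundle that is known in advance.
\end{theorem}

We start from the layered instance of \cite{FPT}, which builds on \cite{RS}. There, heavy agents need items that light agents may already have taken. In random order an algorithm could serve the heavy layers first. We prevent this by making each heavy agent depend on lighter layers at many different scales.

Let $D=k^6$, $N=2^D$ and $K=2k^2$. The \emph{levels} are the integers $0\le i<N$, written in binary as $i_1\dots i_D$ with the most significant bit first. Level $i$ has its own set $V_i$ of $n_i=K^{N-i}$ items. A \emph{request} of level $i$ is a random bundle, formed by a uniform item of $V_i$ and $k-1$ independent \emph{probes}. A probe picks $d\in\{1,\dots,D\}$ uniformly. If $i_d=0$, it adds nothing. If $i_d=1$, it picks a uniform level $j$ with prefix $i_1\dots i_{d-1}0$ and adds a uniform item of $V_j$. Note that $j<i$.

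Let $P_i(f)\le1/n_i$ be the probability that the request is $f$. For each $i$ and each $f$ with $P_i(f)>0$, there is an agent $a$ with bundle $f$. It is \emph{active}, with value $w_a=1/n_i$, with probability $p_a=n_iP_i(f)/4$. Otherwise its weight is zero. Thus $p_aw_a=P_i(f)/4$.

\begin{lemma}\label{lem:ub}
Let $\theta=8\log k/(k-1)$. On this instance, every algorithm gets expected weight at most $(4\theta+2/k)N$.
\end{lemma}
\begin{proof}
Consider any state of the algorithm. Let $x_j\in[0,1]$ be the weight accepted from level $j$. At least an $x_j$ fraction of $V_j$ is taken. Let $G_d(i)$ be the average of $x_j$ over the levels $j$ that share their first $d$ bits with $i$, and let $\bar G(i)=\frac1D\sum_{d=1}^DG_{d-1}(i)$. Call level $i$ \emph{sparse} if $\bar G(i)\le\theta$, and \emph{dense} otherwise.

A probe of level $i$ hits a taken item with probability at least
\[
\phi(i)=\frac1D\sum_{d=1}^Di_d\,(2G_{d-1}-G_d)
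=\frac{\bar G(i)}2+\frac1D\sum_{d=1}^D\Big(i_d-\frac12\Big)G_{d-1}+\frac1D\sum_{d=1}^Di_d\,(G_{d-1}-G_d).
\]
For uniform $i$, the sequence $G_d$ is a martingale in $[0,1]$. The summands $(i_d-\frac12)G_{d-1}$ are orthogonal and bounded by $1/2$, and $\sum_d\EE[(G_d-G_{d-1})^2]\le1/4$. By Cauchy--Schwarz, each of the last two terms has expected absolute value at most $1/(2\sqrt D)$. Hence $\phi(i)\ge\bar G(i)/2-\theta/4$ for all but a fraction $4/(\theta\sqrt D)\le k^{-2}$ of the levels. At a dense level that is not one of these exceptions, a request avoids the taken items with probability at most $e^{-(k-1)\theta/4}=k^{-2}$. Call an agent \emph{open} if its level is dense and its bundle is available. We have shown that, in every state,
\begin{equation}\label{eq:open}
\sum_{a\text{ open}}p_aw_a\le\frac N{2k^2}.
\end{equation}

Give each agent an independent uniform arrival time $t_a\in[0,1]$. The state just before time $t$ has the same distribution given $t_a=t$ as given $t_a>t$, and in both cases it is independent of whether $a$ is active. So, given $t_a=t$, agent $a$ is open on arrival with probability at most $\PP[a\text{ is open at time }t]/(1-t)$. The agents arriving after time $1-1/k$ have expected weight $N/(4k)$. By \eqref{eq:open}, the expected weight accepted at dense levels is at most
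\[
\frac N{4k}+\frac N{2k^2}\int_0^{1-1/k}\frac{dt}{1-t}\le\frac Nk.
\]

If a bid is accepted at a sparse level $i$, then $G_d(i)\le2\theta$ at that moment for at least half of the $d\in\{0,\dots,D-1\}$. Fix $d$ and a block $I$ of levels with a common prefix of length $d$. The weight accepted from $I$ while its average is at most $2\theta$ is at most $2\theta|I|+1/K$, as no value exceeds $1/K$. Summing over blocks and averaging over $d$, the weight accepted at sparse levels is at most $2(2\theta+1/K)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix an item $v\in V_j$. The expected number of active agents containing $v$ is $1/4$ in level $j$. In the higher levels it is at most $\sum_{i>j}kn_i/(4n_j)\le1/(4k)$. So an agent of level $i$ meets, in expectation, at most $1/4+k/(4k)=1/2$ other active agents of level at least $i$. Keep the active agents that meet none. They are pairwise disjoint, and their expected weight is at least $N/8$. Now apply Lemma~\ref{lem:ub}.
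\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

From here until Section~\ref{sec:final}, $k$ is sufficiently large, every list has size at most $2^k$, and we are in one of two cases:
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item\label{caseA} a $k$-bounded auction with separated values;
\item\label{caseB} a $k$-linear system with a single class.
\end{enumerate}
Items will be used only to compare bids of different classes, so they play no role in case~\ref{caseB}.

\subsection{Pool Samplers}

\begin{definition}\label{def:sampler}
A \emph{pool sampler} consists of the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Random side information $Z$, which includes the data of a set of \emph{reserved} agents.
\item A \emph{pool} $X$ that, given $Z$, contains each agent $a$ independently with a known probability $q_a\le1/2$. The previewed agents are the reserved agents and those of the pool.
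\item For each class $l$ and each possible $X_l$, a distribution $\mu^l_{X_l}$ on feasible sets of bids of agents in $X_l$. It is determined by $Z$ and the data of $X_l$.
\end{enumerate}
\end{definition}

Given $Z$ and $X$, draw $S_l\sim\mu^l_{X_l}$ independently for all classes, and let $S=\bigcup_lS_l$. Consider a bid $b\in S_l$ of agent $a$. It is \emph{blocked} if it shares an item with a heavier bid of $S$. Its \emph{congestion} $c_b\le k$ is the number of its items used by lighter bids of $S$. Its \emph{slack} is
\[
r_b=\frac{\mu^l_{X_l-a}(S_l-b)}{\sum_{b'}\mu^l_{X_l}(S_l-b+b')},
\]
where $b'$ ranges over the bids of $a$. The bid is \emph{good} if $r_b\ge2^{c_b}$. In case~\ref{caseB}, no bid is blocked and $c_b=0$. The \emph{value} of the sampler is
\[
\frac12\,\EE\big[w(\{b\in S: b\text{ is good and not blocked, and its agent is not reserved}\})\big].
\]

The set $F(S)$ of unblocked bids is feasible. Let $D$ be a uniformly random subset of $F(S)$. We call $s=(X,S,D)$ a \emph{state}, and we write $\pi$ for its distribution given $Z$. If $a\notin X$ and $b$ is a bid of $a$, let $s^b=(X+a,S+b,D+b)$. We say that $b$ is \emph{eligible} at $s$ if $\pi(s^b)>0$ and $b$ is good in $s^b$.

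\begin{algorithm}[H]
\caption{Template for the preview model}\label{alg}
\begin{algorithmic}[1]
\State Compute $Z$ and $X$ from the preview, and draw $S$ and $D$.
\For{each arriving agent $a$, with current state $s=(X,S,D)$}
  \If{$a\notin X$}
    \State For each bid $b$ of $a$ eligible at $s$, move to $s^b$ with probability $\pi(s^b)/\pi(s)$.
    \State If the move to $s^b$ is made and $a$ is not reserved, accept $b$.
  \ElsIf{$D$ contains a good bid $b$ of $a$}
    \State Move to $(X-a,S-b,D-b)$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:template}
For every pool sampler and every fixed order, Algorithm~\ref{alg} accepts a feasible set whose expected weight is the value of the sampler.
\end{theorem}
\begin{proof}
Condition on $Z$. Let $a\notin X$ be in class $l$, and let $b$ be eligible at $s$. Since $r_b>0$ and $D\subseteq F(S)$, we have $\pi(s)>0$. The bids of $F(S)\setminus F(S+b)$ are lighter than $b$, meet $b$, and are pairwise disjoint. So there are at most $c_b$ of them, and
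\[
\frac{\pi(s^b)}{\pi(s)}=\frac{q_a}{1-q_a}\cdot\frac{\mu^l_{X_l+a}(S_l+b)}{\mu^l_{X_l}(S_l)}\cdot2^{|F(S)|-|F(S+b)|}
\le\frac{r_b\,\mu^l_{X_l+a}(S_l+b)}{\mu^l_{X_l}(S_l)}
=\frac{\mu^l_{X_l+a}(S_l+b)}{\sum_{b'}\mu^l_{X_l+a}(S_l+b')}.
\]
These ratios sum to at most one, so the step is well defined. They depend only on $Z$ and on agents that were previewed or have arrived.

Under $\pi$, the move from $s$ to $s^b$ and the reverse move both have probability $\pi(s^b)$. Hence every step preserves $\pi$. It follows that $b$ enters $D$ at the turn of $a$ with probability $\PP_\pi[b\in D\text{ and }b\text{ is good}]$. Summing over the unreserved agents gives the value of the sampler.

An agent can enter or leave $X$, and its bids can enter or leave $D$, only at its own turn. So no accepted agent was previewed, and all accepted bids lie in the final set $D$, which is feasible.
\end{proof}

\subsection{Reduced Sets}

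This subsection concerns the agents of one class. Give each pair $(a,f)\in A\times E$ the subspace of $f$ plus a new coordinate line that belongs to $a$. The resulting subspace has dimension at most $2k$, and a set of pairs is feasible exactly when the sum of its subspaces is direct. Two feasible sets are \emph{compatible} if they are disjoint and their union is feasible. Equivalently, their spans intersect trivially.

Label the pairs of $A\times E$ by distinct powers of two, and write $B'\prec B$ if the labels of $B'$ have a smaller sum than those of $B$.

\begin{definition}\label{def:reduced}
Let $Y$ be a set of agents and $t\ge0$. Let $B$ be a nonempty feasible set of bids of agents outside $Y$. A \emph{substitute} for $B$ is a feasible set of bids $B'\prec B$ with $|B'|=|B|$ and $\ag(B')\subseteq Y\cup\ag(B)$, such that at least half of its agents are in $Y$.

The set $B$ is \emph{$(Y,t)$-redundant} if every feasible $T\subseteq A\times E$ with $|T|\le t$ that is compatible with $B$ is also compatible with some substitute for $B$. A feasible set of bids of agents outside $Y$ is \emph{$(Y,t)$-reduced} if it has no $(Y,t)$-redundant subset.
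\end{definition}

Subsets of reduced sets are reduced. Whether $V$ is reduced depends only on the data of $Y\cup\ag(V)$. The next two lemmas show that large reduced sets exist and that reduced sets are few.

\begin{lemma}\label{lem:exist}
Let $Y$ be a set of agents.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every feasible set $V$ of bids of agents outside $Y$ has a $(Y,4\nu(Y))$-reduced subset of size at least $|V|-2\nu(Y)$.
\item The $\prec$-least feasible set $V$ of $\nu(Y)$ bids of agents in $Y$ is $(Y\setminus\ag(V),\nu(Y))$-reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Delete from $V$ a maximal family of disjoint redundant subsets, which we call blocks. What remains is reduced. Taking $T=\emptyset$ shows that each block has size at most $2\nu(Y)$. Suppose that their total size exceeds $2\nu(Y)$. Then some of them have a union of size in $(2\nu(Y),4\nu(Y)]$. Replace these blocks by substitutes one at a time, taking as $T$ the union of the other current blocks. The result is feasible and has more than $\nu(Y)$ bids of agents in $Y$, a contradiction.

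(b) If $B\subseteq V$ were redundant, a substitute $B'$ compatible with $V\setminus B$ would give a feasible set $B'\cup(V\setminus B)\prec V$ of the same size, with all its agents in $Y$.
\end{proof}

We use the skew Bollob\'as inequality for subspaces \cite{Lovasz,Frankl,BF}, which holds over any field. Let $P_1,\dots,P_n$ have dimension at most $x$, and let $Q_1,\dots,Q_n$ have dimension at most $y$. If $P_i\cap Q_i=\{0\}$ for all $i$ and $P_i\cap Q_j\ne\{0\}$ for all $i<j$, then $n\le\binom{x+y}x$.

\begin{lemma}\label{lem:count}
For every set $Y$ of agents and all $j,t\ge0$, there are at most $e^{9kj+3kt}$ sets $V$ of $j$ bids such that $\ag(V)\subseteq Y$ and $V$ is $(Y\setminus\ag(V),t)$-reduced.
\end{lemma}
\begin{proof}
Let $\calA$ be the family of the sets $\ag(V)$, for $V$ as in the statement. Define
\[
\kappa_i=4\big(e(1+t/i)\big)^{4k},\qquad M(j)=\prod_{i=1}^j\kappa_i=4^je^{4kj}\binom{t+j}j^{4k}.
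\]
It suffices to show $|\calA|\le M(j)$, because each member of $\calA$ supports at most $2^{kj}$ sets $V$, and $2^{kj}M(j)\le e^{9kj+3kt}$.

Suppose that $|\calA|>M(j)$. For a set $C$ of agents, let $\calA(C)=\{J\setminus C:C\subseteq J\in\calA\}$. Choose $C$ maximal under inclusion with $|\calA(C)|>M(j-|C|)$, and let $i=j-|C|$. Then $i\ge1$, since $M(0)=1$. The sequence $\kappa$ is nonincreasing. So, by maximality, a nonempty set $I$ of at most $i$ agents lies in at most $M(i-|I|)\le M(i)\kappa_i^{-|I|}$ members of $\calA(C)$. Each member therefore shares more than $i/2$ agents with at most $2^iM(i)\kappa_i^{-i/2}$ members, itself included. Choosing greedily, we find
\[
n>\big(\sqrt{\kappa_i}/2\big)^i=\big(e(1+t/i)\big)^{2ki}\ge\binom{2ki+2kt}{2ki}
\]
members that pairwise share at most $i/2$ agents.

For the $x$-th of these members, fix a corresponding set $V_x$, and let $B_x\subseteq V_x$ consist of the bids of agents outside $C$. Number them so that $B_1\prec\dots\prec B_n$. The set $B_y$ is not $(Y\setminus\ag(V_y),t)$-redundant. So some $T_y$ with $|T_y|\le t$ is compatible with $B_y$ and with none of its substitutes. Every $B_x$ with $x<y$ is such a substitute. The spans of the sets $B_x$ and $T_y$ now contradict the skew Bollob\'as inequality.
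\end{proof}

\section{Guarantees via Two Pool Samplers}\label{sec:guarantees}

In the following results, ``all models'' means the secretary model and the four prophet models of Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Consider $k$-bounded auctions with single-value agents whose lists have size at most $2^k$. In all models, the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There is an $\Omega(\log k/(k\log\log k))$-competitive algorithm.
\item If the values are separated, there is an $\Omega(\log k/k)$-competitive algorithm.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:linear}
Consider a $k$-linear system, such as the intersection of $k$ matroids representable over a common field. If the weights are in $\{0,1\}$ and the lists have size at most $2^k$, there is an $\Omega(\log k/k)$-competitive algorithm in all models.
\end{theorem}

\begin{corollary}\label{cor}
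For single-minded agents, $n$ items and bundles of any size, there is an algorithm with competitiveness $\Omega\big(\sqrt{\log n/(n\log\log n)}\big)$ in all models.
\end{corollary}

We prove these in Section~\ref{sec:final}. Throughout, let
\[
p=e^{-30k},\qquad q=\frac1{10k^2},\qquad p_0=pq\ge e^{-31k},\qquad\beta=\frac{\log k}{100},\qquad\rho=\frac\beta{41k}.
\]
For an instance $R$, define $\eta(R)=\sum_lw_l\,\EE[\nu(Y_l)]$, where $Y$ is a $p_0$-sample of its agents. Sums over classes run over the nonempty ones, so $\sum_lw_l\le2\OPT$. The first sampler below either succeeds or produces a subinstance with small $\eta$ and a large optimum. The second sampler succeeds on such a subinstance.

\subsection{A Sampler for Abundant Bids}\label{sec:abundant}

We begin with one class.

\begin{lemma}\label{lem:gibbs}
For each set $X$ of agents of one class, there is a distribution $\mu_X$ on feasible sets of their bids, determined by the data of $X$, with the following properties:
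\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\EE_{V\sim\mu_X}|V|\ge\frac12\EE[\nu(Y)]-\frac1{28k}$, where $Y$ is a $p$-sample of $X$.
\item $\sum_b\mu_{X+a}(V+b)\le2^{-k}\mu_X(V)$ for all $a\notin X$ and all sets $V$ of bids of agents in $X$, where $b$ ranges over the bids of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a feasible set $V$, let
\[
m_X(V)=\sum_{t\ge|V|}e^{-14kt}\,\PP\big[\ag(V)\subseteq Y\text{ and }V\text{ is }(Y\setminus\ag(V),t)\text{-reduced}\big].
\]
Let $\mu_X(V)=e^{28k|V|}m_X(V)/\Lambda_X$, where $\Lambda_X$ is the normalizing constant. By Lemma~\ref{lem:count}, $\sum_Vm_X(V)\le\sum_t(t+1)e^{-2kt}\le e$. By Lemma~\ref{lem:exist}(b) and Jensen's inequality, $\Lambda_X\ge\EE[e^{14k\nu(Y)}]\ge e^{14k\EE[\nu(Y)]}$. Using Jensen's inequality again,
\[
e^{-28k\EE|V|}\le\EE\big[e^{-28k|V|}\big]=\frac{\sum_Vm_X(V)}{\Lambda_X}\le e^{1-14k\EE[\nu(Y)]},
\]
which proves (a).

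Subsets of reduced sets are reduced, so $m_{X+a}(V+b)\le p\,m_X(V)$. Considering only the samples that miss $a$ gives $\Lambda_{X+a}\ge(1-p)\Lambda_X$. Agent $a$ has at most $2^k$ bids, and $2^kp\,e^{28k}/(1-p)\le2^{-k}$. This proves (b).
\end{proof}

With several classes, light bids must avoid the items that heavy bids are likely to use. We find these items by simulation. Take independent $q$-samples $X,X^1,\dots,X^{k^2}$ of the agents. The first is the pool, and the agents of the others are reserved. Process the classes from heaviest to lightest. For class $l$, do the following:
\begin{enumerate}[itemsep=0pt]
\item Call a bid $b$ of class $l$ \emph{admissible} if $\sum_{v\in b}\sum_{h>l}\hat y_h(v)\le1/20$.
\item Let $\mu^l$ be the distributions of Lemma~\ref{lem:gibbs} after deleting the inadmissible bids.
\item Draw $S^n_l\sim\mu^l_{X^n_l}$ independently for $n=1,\dots,k^2$. Let $\hat y_l(v)$ be the fraction of these sets that use item $v$.
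\end{enumerate}
With a single class, every bid is admissible. The side information $Z$ consists of all the sets $X^n$ and $S^n_l$ with $n\ge1$. This defines the \emph{first sampler}. Let $R'$ be the random instance formed by the unreserved agents and their admissible bids.

\begin{proposition}\label{prop:first}
Let $g=\EE[w(S)]$ for the first sampler. Its value is at least $g/4$. Moreover,
\[
\EE[\OPT(R')]\ge\frac9{10}\OPT-\frac{20k\,g}{\log k}\qquad\text{and}\qquad\EE[\eta(R')]\le2g+\frac{\OPT}k.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:gibbs}(b), every bid of $S$ has slack at least $2^k$, so it is good. An agent is reserved with probability at most $1/10$. The set $S_l$ is independent of which agents of class $l$ are reserved, since admissibility depends only on the simulations of heavier classes. So reserved agents account for at most $g/10$. The bound on the value then follows from the next claim, proved in Appendix~\ref{app}.

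\begin{claim}\label{claim:blocked}
The expected weight of the blocked bids is at most $g/4$.
\end{claim}

Let $V^\star$ be an optimal solution. Its reserved part has expected weight at most $\OPT/10$. Each item is used at most once in $V^\star$, and a class lighter than $h$ has value at most $w_h/\log k$. So the inadmissible part of $V^\star$ weighs at most
\[
20\sum_l w_l\sum_{b\in V^\star_l}\sum_{v\in b}\sum_{h>l}\hat y_h(v)\le20\sum_h\frac{w_h}{\log k}\sum_v\hat y_h(v).
\]
Each $S^n_h$ has the same distribution as $S_h$, so the right side has expectation at most $20kg/\log k$.

Finally, a $p$-sample of the pool is a $p_0$-sample of the agents. Apply Lemma~\ref{lem:gibbs}(a) to the admissible bids of each class. Deleting the reserved agents can only decrease $\nu$, so $\EE[\eta(R')]\le2g+\sum_lw_l/(14k)$.
\end{proof}

\subsection{A Sampler via Entropy Maximization}\label{sec:entropy}

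\begin{proposition}\label{prop:second}
There is a pool sampler whose value on every instance $R$ is at least
\[
\frac\rho2\left(\frac{\OPT(R)}{11}-\frac{800k\,\eta(R)}{\log k}\right).
\]
\end{proposition}

Take a $p_0$-sample $Y$ of the agents. Let $\calF_l$ be the family of $(Y_l,4\nu(Y_l))$-reduced sets of bids of class $l$. For a set $W$ of agents outside $Y$, consider the distributions $P$ of a feasible set $U$ of bids of agents in $W$ such that $U_l\in\calF_l$ for every $l$. Let $S_l$ be a $\rho$-sample of $U_l$. We solve the concave program
\begin{equation}\label{eq:program}
\Phi(W)=\max_P\ \obj(P),\qquad\obj(P)=\sum_lw_l\big(\beta\,\EE|U_l|+H(S_l)\big).
\end{equation}
Only the entropy of $S_l$ is rewarded, not that of $U_l$. Fix an optimal solution for each $W$, by a rule that depends only on the data of $W$ and $Y$. For this solution, let $u_l(W)=\EE|U_l|$, let $\lambda^l_W$ be the distribution of $S_l$, and let $H_l(W)$ be its entropy.

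Each class will solve \eqref{eq:program} on its own set $W$. This set must not contain pool agents of other classes, since the distribution of a light class can be very sensitive to one heavy agent. Still, the classes must be coordinated, so that few of them use any given item. The following random choice achieves both.

Give each agent outside $Y$ an independent uniform label in $\{0,1,2,3\}$. For a vector $\omega$ with one coordinate $\omega_i\in\{1,2,3\}$ per class, let $W(\omega)$ consist of the agents of each class $i$ that have label $\omega_i$. Draw independent uniform indices $\tau_i\in\{1,2,3\}$. For each class $l$, define $\omega^l$ by setting $\omega^l_l=\tau_l$ and drawing $\omega^l_i$ uniformly from $\{1,2,3\}\setminus\{\tau_i\}$, independently for each $i\ne l$. The algorithm draws these indices when it first needs them.

The pool is $X=W(\tau)$. The reserved agents are those of $Y$ and those with a nonzero label that are not in $X$. The side information consists of $Y$, the other reserved agents with their labels, and all the indices. Given this information, each unreserved agent is in the pool independently with probability $1/2$. The set $W(\omega^l)$ consists of $X_l$ and reserved agents of other classes. We may therefore define the \emph{second sampler} by
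\[
\mu^l_{X_l}=\lambda^l_{W(\omega^l)}.
\]
Given $Y$, each $W(\omega^l)$ is distributed as a $\frac14$-sample $W$ of the agents outside $Y$. Hence
\[
\EE[w(S)]=\rho u,\qquad\text{where }u=\EE\Big[\sum_lw_lu_l(W)\Big].
\]
The next three lemmas bound $u$, the slack and the congestion. For the analysis, let
\[
\gamma_l=\log\sum_{V\in\calF_l}e^{-41k|V|}\ge0,\qquad\gamma=\EE\Big[\sum_lw_l\gamma_l\Big].
\]

\begin{lemma}\label{lem:size}
We have $H_l(W)\le\beta u_l(W)+\gamma_l$ for all $W$ and $l$. Moreover,
\[
\gamma\le16k\eta+2\OPT\qquad\text{and}\qquad u\ge\frac{\OPT-3\eta}8-\frac\gamma{2\beta}.
\]
\end{lemma}
\begin{proof}
The set $S_l$ lies in $\calF_l$. Comparing its distribution with the distribution $e^{-41k|V|-\gamma_l}$ on $\calF_l$ gives $H(S_l)\le41k\,\EE|S_l|+\gamma_l=\beta u_l(W)+\gamma_l$.

Fix $t$ and a feasible set $V$ of $j$ bids of class $l$. The event that $V$ is $(Y_l\setminus\ag(V),t)$-reduced is independent of $Y_l\cap\ag(V)$. Therefore
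\[
\PP[V\text{ is }(Y_l,t)\text{-reduced}]\le p_0^{-j}\,\PP\big[\ag(V)\subseteq Y_l\text{ and }V\text{ is }(Y_l\setminus\ag(V),t)\text{-reduced}\big].
\]
By Lemma~\ref{lem:count}, the expected number of $(Y_l,t)$-reduced sets of size $j$ is at most $e^{40kj+3kt}$. Summing over all possible values $t$ of $4\nu(Y_l)$, we get
\[
\EE\big[e^{\gamma_l-16k\nu(Y_l)}\big]\le\sum_{t,j\ge0}e^{-41kj-4kt}\,e^{40kj+3kt}\le e.
\]
Jensen's inequality gives $\EE[\gamma_l]\le16k\,\EE[\nu(Y_l)]+1$, and the bound on $\gamma$ follows.

Take an optimal solution. In each class $l$, delete the at most $\nu(Y_l)$ bids of agents in $Y$. Then delete at most $2\nu(Y_l)$ more, by Lemma~\ref{lem:exist}(a), to obtain a member of $\calF_l$. The remaining bids of agents in $W$ form an allowed choice of $U$ in \eqref{eq:program}. Hence $\EE[\Phi(W)]\ge\beta(\OPT-3\eta)/4$. On the other hand, the entropy bound gives $\EE[\Phi(W)]\le2\beta u+\gamma$.
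\end{proof}

\begin{lemma}\label{lem:slack}
The bids of $S$ with slack below $1/(\rho\sqrt k)$ have expected weight at most $3\rho(2\beta u+\gamma)/\log k$.
\end{lemma}
\begin{proof}
We use the following consequence of optimality, proved in Appendix~\ref{app}.

\begin{claim}\label{claim:kl}
Let $Q$ be feasible in \eqref{eq:program} for a set $W'$, and let $Q_l$ be the distribution of $S_l$ under $Q$. Then $w_l\KL(Q_l\,\|\,\lambda^l_{W'})\le\Phi(W')-\obj(Q)$.
\end{claim}

Fix $Y$, a class $l$ and $W=W(\omega^l)$, and let $a\in W_l=X_l$. Take the optimal solution for $W$ and delete from $U$ the bid of $a$, if there is one. This gives a feasible solution $Q$ for $W-a$, and only the term of class $l$ changes in the objective. Let $S_l^{-a}$ be $S_l$ without the bid of $a$, and let $\alpha_a$ be its distribution. Since $\Phi(W-a)\le\Phi(W)$, Claim~\ref{claim:kl} gives
\[
\KL(\alpha_a\,\|\,\lambda^l_{W-a})\le\beta\,\PP[a\in\ag(U)]+H(S_l)-H(S_l^{-a}).
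\]
View $S_l$ as a vector with one coordinate per agent. Then $H(S_l)-H(S_l^{-a})$ is the entropy of coordinate $a$ given all the others. By the chain rule, these terms sum to at most $H(S_l)$. With Lemma~\ref{lem:size}, we obtain
\begin{equation}\label{eq:sumkl}
\sum_{a\in W_l}\KL(\alpha_a\,\|\,\lambda^l_{W-a})\le2\beta u_l(W)+\gamma_l.
\end{equation}

Call a set $T$ \emph{unstable} for $a$ if $\alpha_a(T)>\sqrt k\,\lambda^l_{W-a}(T)$. Write the relative entropy as a sum of nonnegative terms $x\log(x/x')-x+x'$, with $x=\alpha_a(T)$ and $x'=\lambda^l_{W-a}(T)$. An unstable $T$ contributes at least $\alpha_a(T)(\log\sqrt k-1)\ge\alpha_a(T)(\log k)/3$. Therefore
\begin{equation}\label{eq:unstable}
\sum_{T\text{ unstable for }a}\alpha_a(T)\le\frac3{\log k}\KL(\alpha_a\,\|\,\lambda^l_{W-a}).
\end{equation}
Since $S_l$ is a $\rho$-sample of $U_l$, every set $T$ with no bid of $a$ satisfies
\begin{equation}\label{eq:thin}
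\sum_{b\text{ bid of }a}\lambda^l_W(T+b)=\rho\,\PP[a\in\ag(U),\ S_l^{-a}=T]\le\rho\,\alpha_a(T).
\end{equation}
So, if $S_l=T+b$ and $T$ is not unstable, then $r_b\ge1/(\rho\sqrt k)$. Also by \eqref{eq:thin}, the probability that $a$ has a bid in $S_l$ and $S_l^{-a}$ is unstable is at most $\rho$ times \eqref{eq:unstable}. Sum over $a$ using \eqref{eq:sumkl}, multiply by $w_l$, sum over $l$, and take expectations.
\end{proof}

\begin{lemma}\label{lem:congestion}
$\EE\big[\sum_{b\in S}w(b)c_b\big]\le2k\rho\cdot\rho u$.
\end{lemma}
\begin{proof}
Let $y_l(v,W)$ be the probability that $U_l$ uses item $v$ in the optimal solution for $W$. Since $U$ is feasible, $\sum_ly_l(v,W)\le1$.

Fix a class $h$, and condition on $Y$, the labels, $\omega^h$ and $S_h$. Then $\tau_h=\omega^h_h$, and the other $\tau_i$ are independent and uniform on $\{1,2,3\}\setminus\{\omega^h_i\}$. Let $\xi$ be the following product distribution on vectors $\omega$. Coordinate $h$ is uniform on the two values other than $\omega^h_h$. Each coordinate $i\ne h$ equals $\omega^h_i$ with probability $1/2$, and each other value with probability $1/4$.

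For $l\ne h$, the coordinates of $\omega^l$ are conditionally independent. All of them follow $\xi$ except coordinate $l$, which takes each value other than $\omega^h_l$ with probability $1/2$. So the distribution of $\omega^l$ is pointwise at most $2\xi$, and $\xi$ does not depend on $l$. For every item $v$, it follows that
\[
\sum_{l<h}\PP[S_l\text{ uses }v]=\rho\sum_{l<h}\EE\big[y_l(v,W(\omega^l))\big]\le2\rho\,\EE_{\omega\sim\xi}\Big[\sum_ly_l(v,W(\omega))\Big]\le2\rho.
\]
Thus each $b\in S_h$ has conditional expected congestion at most $2k\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
No agent of the pool is reserved. Since $1/(\rho\sqrt k)\ge k^{1/3}$, a bid is good if its slack is at least $1/(\rho\sqrt k)$ and its congestion is at most $\frac13\log_2k$. By Lemma~\ref{lem:slack}, the bids failing the first condition have expected weight at most $\rho(0.06u+3\gamma/\log k)$. Recall that $k\rho=(\log k)/4100$. By Lemma~\ref{lem:congestion} and Markov's inequality, the bids failing the second condition have expected weight at most $0.01\rho u$.

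For each item, charge all the bids of $S$ that use it, except the heaviest, to the heaviest one $b$. Their values are distinct and separated, so they weigh at most $2w(b)/\log k$ in total. Hence the blocked bids weigh at most $\frac2{\log k}\sum_bw(b)c_b$, which has expectation at most $0.01\rho u$.

By Lemma~\ref{lem:size}, the value of the sampler is therefore at least
\[
\frac\rho2\Big(0.9u-\frac{3\gamma}{\log k}\Big)\ge\frac\rho2\Big(\frac{\OPT}{10}-\eta-\frac{48\gamma}{\log k}\Big)\ge\frac\rho2\Big(\frac{\OPT}{10}-\frac{800k\eta+96\OPT}{\log k}\Big).
\]
For large $k$, this implies the proposition.
\end{proof}

\subsection{Combining the Samplers}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:linear}]
By Proposition~\ref{prop:preview}, it is enough to work in the preview model. First let $k$ be large, and assume case~\ref{caseA} or~\ref{caseB}. With probability $1/2$, run Algorithm~\ref{alg} with the first sampler. Otherwise, carry out the simulations of the first sampler, and run Algorithm~\ref{alg} with the second sampler on $R'$, using fresh randomness. This is possible because the simulations determine, when an agent is seen, which of its bids belong to $R'$.

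Let $\varepsilon=10^{-5}$. If $g\ge\varepsilon(\log k/k)\OPT$, the first sampler has value $\Omega(\log k/k)\OPT$. Otherwise, Proposition~\ref{prop:first} gives
\[
\EE[\OPT(R')]\ge0.89\OPT\qquad\text{and}\qquad\frac{800k\,\EE[\eta(R')]}{\log k}\le\Big(1600\varepsilon+\frac{800}{\log k}\Big)\OPT\le0.02\OPT.
\]
By Proposition~\ref{prop:second}, the second sampler then has expected value at least $\rho\OPT/40$. With Theorem~\ref{thm:template}, this proves Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:linear} for large $k$.

For arbitrary values, let $J=\lceil\log_2\log k\rceil$. Round each value down to a power of two, and keep only the agents whose exponent lies in a uniformly random residue class modulo $J$. The remaining values are separated, and their expected optimum is at least $\OPT/(2J)$. This proves Theorem~\ref{thm:main}(a) for large $k$. Finally, for $k$ below an absolute constant $k_0$, using Theorem~\ref{thm:main}(a) or Theorem~\ref{thm:linear} with parameter $k_0$ gives a constant guarantee.
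\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $k=\lceil\sqrt{n\log n/\log\log n}\,\rceil$. With probability $1/2$, apply Theorem~\ref{thm:main}(a) to the bundles of size at most $k$. Otherwise, preview a $\frac12$-sample and accept the first agent heavier than all the previewed ones, breaking ties by name. This selects a heaviest agent with probability at least $1/4$. A feasible solution has at most $n/k$ bundles of size larger than $k$, so the second option collects at least a $k/(4n)$ fraction of their weight.
\end{proof}

Lists of size $\ell>2^k$ can be handled by using $\lceil\log_2\ell\rceil$ in place of $k$. In particular, an $O(1/k)$ upper bound for $0/1$ weights requires agents with $k^{\Omega(k)}$ acceptable bundles.

\section{Table of Known and New Results}\label{sec:table}

Table~\ref{tab} lists the bounds for single-minded agents and large $k$. Theorem~\ref{thm:ub} applies to every row, because an algorithm for any of these models is also one for the prophet-secretary model. For separated values, the competitiveness is $\Theta(\log k/k)$ in every row. The same is true for $0/1$ weights with lists of size at most $2^k$, by Theorem~\ref{thm:main}(b) and \cite[Theorem~1]{MSV}.

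\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lcccc@{}}
\toprule
& \multicolumn{2}{c}{Lower bound} & \multicolumn{2}{c}{Upper bound}\\
Model & previous & Theorem~\ref{thm:main} & previous \cite{FPT} & Theorem~\ref{thm:ub}\\
\midrule
Prophet & $\frac1{k+1}$ \cite{CCFPW} & $\Omega\big(\frac{\log k}{k\log\log k}\big)$ & $O\big(\frac{\log k}k\big)$ & $O\big(\frac{\log k}k\big)$\\
Prophet-secretary & $\Omega\big(\frac1k\big)$ \cite{CCFPW} & $\Omega\big(\frac{\log k}{k\log\log k}\big)$ & $k^{-1+o(1)}$ & $O\big(\frac{\log k}k\big)$\\
Single-sample prophet & $\Omega\big(\frac1{k^2}\big)$ \cite{KP,MSV} & $\Omega\big(\frac{\log k}{k\log\log k}\big)$ & $O\big(\frac{\log k}k\big)$ & $O\big(\frac{\log k}k\big)$\\
Single-sample prophet-secretary & $\frac1{k+1}$ \cite{MSV} & $\Omega\big(\frac{\log k}{k\log\log k}\big)$ & $k^{-1+o(1)}$ & $O\big(\frac{\log k}k\big)$\\
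Secretary & $k^{-\frac k{k-1}}$ \cite{EFGT,MSV} & $\Omega\big(\frac{\log k}{k\log\log k}\big)$ & $k^{-1+o(1)}$ & $O\big(\frac{\log k}k\big)$\\
\bottomrule
\end{tabular}
\caption{Competitiveness for $k$-bounded auctions with single-minded agents.}\label{tab}
\end{table}

\appendix
\section{Missing Proofs from Section~\ref{sec:guarantees}}\label{app}

\begin{proof}[Proof of Claim~\ref{claim:blocked}]
Let $y_h(v)$ be the probability that $S_h$ uses item $v$, given the simulations of the classes heavier than $h$. It is also the probability of this event given $Z$. Given $Z$, the sets $S_l$ are independent. So the expected blocked weight is at most
\begin{equation}\label{eq:blocked}
\EE\Big[\sum_lw_l\sum_{b\in S_l}\sum_{v\in b}\sum_{h>l}y_h(v)\Big].
\end{equation}
For $h>l$, let $\delta_{hl}=\frac1k\sqrt{w_l/w_h}$ and $\Delta_{hl}(v)=\max\{0,\,y_h(v)-2\hat y_h(v)-\delta_{hl}\}$. We substitute $y_h(v)\le2\hat y_h(v)+\delta_{hl}+\Delta_{hl}(v)$ in \eqref{eq:blocked} and bound the three parts.

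The bids of $S$ are admissible, so the first part is at most $g/10$. The values are separated, so $\sum_{h>l}\sqrt{w_l/w_h}\le2/\sqrt{\log k}$, and the second part is at most $2g/\sqrt{\log k}$.

For the third part, condition on the simulations of the classes heavier than $h$. Then $\hat y_h(v)$ is the average of $k^2$ independent Bernoulli variables with mean $y=y_h(v)$. We have $\Delta_{hl}(v)\le y$, and $\Delta_{hl}(v)>0$ requires both $y>\delta_{hl}$ and $\hat y_h(v)<y/2$. By Chebyshev's inequality, the latter event has probability at most $4/(k^2y)$. Hence the conditional expectation of $\Delta_{hl}(v)$ is at most $4y/(k^2\delta_{hl})$. Each $S_l$ uses an item at most once, and $\EE[\sum_vy_h(v)]\le k\,\EE|S_h|$. So the third part is at most
\[
\sum_h\sum_{l<h}w_l\,\frac{4k\,\EE|S_h|}{k^2\delta_{hl}}=4\sum_h\EE|S_h|\sum_{l<h}\sqrt{w_lw_h}\le\frac{8g}{\sqrt{\log k}}.
\]
For large $k$, the three parts sum to at most $g/4$.
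\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:kl}]
Let $P$ be the optimal solution for $W'$, and let $P_l=\lambda^l_{W'}$. For $s\in(0,1)$, the mixture $P^s=(1-s)P+sQ$ is feasible. Under it, $S_l$ has distribution $P^s_l=(1-s)P_l+sQ_l$, and
\[
H(P^s_l)=(1-s)H(P_l)+sH(Q_l)+(1-s)\KL(P_l\,\|\,P^s_l)+s\KL(Q_l\,\|\,P^s_l).
\]
The terms of the other classes are concave, and the expected sizes are linear. Therefore
\[
\obj(P)\ge\obj(P^s)\ge(1-s)\obj(P)+s\obj(Q)+s\,w_l\KL(Q_l\,\|\,P^s_l).
\]
Rearrange, divide by $s$, and let $s\to0$.
\end{proof}

\end{document}
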